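\documentclass[a4paper,twoside]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\NeumannN}{\mathcal{N}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\complexs}{\mathbb{C}}
\newcommand{\integers}{\mathbb{Z}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\nul}{null}

\begin{document}

\title{The spectral measure of the lamplighter operator\\
  by the law of nullity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Dicks-Schick
  \cite{DS} which determines the spectral measure of the element
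  $et+t^{-1}e$ of the complex group ring of a wreath product, and which
  includes the result of Grigorchuk-\.Zuk \cite{GZ} on the lamplighter
  group. A single operator identity, combined with Sylvester's law of
  nullity, bounds the $L^2$-dimension of each eigenspace from below, and
  these bounds add up to $1$. No eigenvectors, moments or spectra of
  finite matrices are computed.
\end{abstract}

\section{Notation and statement of the theorem}

We begin by fixing our notation, most of which is taken from \cite{DS}.

Let $U$ be a discrete group, and suppose that $e\in\complexs[U]$ satisfies
$e=e^*=e^2$ and $e\ne0,1$. Write $1/W$ for the coefficient of $1$ in $e$.
Since $1/W$ and $1-1/W$ are the squares of the $l^2$-norms of $e$ and $1-e$,
we have $W>1$. The basic example is $e=\frac1{\abs U}\sum_{u\in U}u$ for a
nontrivial finite group $U$, where $W=\abs U$.

Let $G:=U\wr\integers$. Thus $G$ is the semidirect product of
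$\bigoplus_{i\in\integers}t^{-i}Ut^i$ by an infinite cyclic group
$\langle t\rangle$. The element to be studied is
\begin{equation*}
  T:=et+t^{-1}e\in\complexs[G].
\end{equation*}

For $n\ge2$, put
\begin{equation*}
  M_n:=\{2\cos(\tfrac mn\pi)\mid 1\le m\le n-1,\ \gcd(m,n)=1\}.
\end{equation*}
As the cosine is injective on $[0,\pi]$, these sets are pairwise disjoint,
and $\abs{M_n}=\phi(n)$, where $\phi$ is Euler's function.

We let $\complexs[G]$ act on $l^2(G)$ by left multiplication. It then lies in
the von Neumann algebra $\NeumannN(G)$ of bounded operators commuting with the
right action of $G$, which carries the trace
$\tr_G(a):=\langle a(1),1\rangle$. If $V$ is a closed right-invariant subspace
of $l^2(G)$, and $\pr_V$ is the orthogonal projection onto $V$, then
\begin{equation*}
  \dim_GV:=\tr_G(\pr_V)=\lVert\pr_V(1)\rVert^2.
\end{equation*}
This dimension is additive over Hilbert sums, takes the value $1$ on $l^2(G)$,
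and vanishes only on the zero subspace. For $a\in\NeumannN(G)$, we abbreviate
$\dim_G\ker a$ to $\nul(a)$.

We shall prove the following, which is \cite[Theorem~1.1]{DS}.

\begin{theorem}[Dicks-Schick]\label{main}
  Let $\mu\in\reals$. Then
  \begin{equation*}
    \dim_G\ker(T-\mu)=
    \begin{cases}
      \dfrac{(W-1)^2}{W^n-1}&\text{if $\mu\in M_n$, $n\ge2$,}\\[2ex]
      0&\text{if $\mu$ lies in no $M_n$.}
    \end{cases}
  \end{equation*}
  Furthermore, the Hilbert sum of the eigenspaces of $T$ is all of $l^2(G)$,
  so the spectral measure of $T$ is concentrated on the eigenvalues.
\end{theorem}

The basic example with $\abs U=2$ is due to Grigorchuk-\.Zuk \cite{GZ}, and it
led to the counterexample of \cite{GLSZ} to a strong form of the Atiyah
conjecture. They approximated $T$ by finite matrices coming from an automaton,
and Kambites-Silva-Steinberg \cite{KSS} carried this method over to other
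finite $U$. Dicks-Schick diagonalized the adjacency matrices of finite paths,
and assembled the eigenvectors into a complete orthogonal family of projections
in $\complexs[G]$. Bartholdi-Woess \cite{BW} constructed a basis of
eigenfunctions on Diestel-Leader graphs. The shortest previous route known to
us is that of Lehner-Neuhauser-Woess \cite{LNW}. There one expands the moments
as sums over closed walks, and deduces that the spectral measure is the
expected spectral measure of a percolation cluster; to reach the explicit
formula one then needs the law of the cluster and the spectra of finite paths.
Grabowski \cite[Section~3]{Gr} makes this reduction by means of Pontryagin
duality and measured groupoids.

All these arguments have two stages: $T$ is related to an infinite family of
finite matrices, and the spectra of those matrices are determined. The proof
below needs neither stage. We compare $T-\mu$ with two diagonal operators,
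whose kernels are found by asking when $\sin k\theta$ vanishes. From \cite{DS}
we keep the use of products of conjugates of $e$ and $1-e$, and the idea of
proving completeness by showing that the dimensions total $1$. No result of the
above papers is used.

\section{Preliminary dimension count}

The only general fact we require is Sylvester's law of nullity. It is standard
that this holds for $\dim_G$ (compare \cite[Section~1.1]{Lueck}), and we recall
the reason.

\begin{lemma}\label{nullity}
  If $a,b\in\NeumannN(G)$, then
  \begin{equation*}
    \max\{\nul(a),\nul(b)\}\le\nul(ab)\le\nul(a)+\nul(b).
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $c\in\NeumannN(G)$, let $V$ be closed and right-invariant, and let
  $w\in\NeumannN(G)$ be the partial isometry in the polar decomposition of
  $c\pr_V$. The equation $\tr_G(w^*w)=\tr_G(ww^*)$ is the rank-nullity formula
  \begin{equation*}
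    \dim_GV-\dim_G(V\cap\ker c)=\dim_G\overline{cV}.
  \end{equation*}
  Taking $c=b$ and $V=\ker(ab)$, so that $\ker b\subseteq V$ and
  $\overline{bV}\subseteq\ker a$, we get $0\le\nul(ab)-\nul(b)\le\nul(a)$.
  Taking $V=l^2(G)$, we get $\nul(a)\le\nul(ab)$, because the image of $a$
  contains that of $ab$.
\end{proof}

\section{Proof of the theorem}

Put $v:=t^{-1}e$, so $T=v+v^*$. For $k\ge1$, put
\begin{equation*}
  e_k:=t^{-k}et^k\qquad\text{and}\qquad g_k:=e_1\cdots e_{k-1}(1-e_k).
\end{equation*}
The projections $e_k$ are supported on distinct direct summands $t^{-k}Ut^k$,
so they commute, and the coefficient of $1$ in $g_k$ is the product of the
coefficients of $1$ in its factors. Hence the $g_k$ are pairwise orthogonal
projections with
\begin{equation}\label{eq:trace}
  \tr_G(g_k)=\frac{W-1}{W^k}.
\end{equation}
These traces add up to $1$, so $l^2(G)$ is the Hilbert sum of the
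$g_kl^2(G)$. Since $v=e_1t^{-1}$ and $t^{-1}e_k=e_{k+1}t^{-1}$,
\begin{equation}\label{eq:shift}
  vg_k=g_{k+1}t^{-1},\qquad\text{and so}\qquad
  vg_kv^*=(vg_k)(vg_k)^*=g_{k+1}.
\end{equation}

Given $\theta\in\reals$, write $\mu:=2\cos\theta$ and $s_k:=\sin k\theta$.
Define self-adjoint elements of $\NeumannN(G)$ by the strongly convergent sums
\begin{equation*}
  S:=\sum_{k\ge1}s_kg_k\qquad\text{and}\qquad
  C:=\sum_{k\ge1}s_ks_{k+1}g_k.
\end{equation*}

\begin{lemma}\label{identity}
  $S(\mu-T)S=(1-v)C(1-v^*)$.
\end{lemma}

\begin{proof}
  By \eqref{eq:shift}, both $SvS$ and $vC$ are equal to
  $\sum_{k\ge1}s_ks_{k+1}g_{k+1}t^{-1}$. Adding the adjoints, we have
  $STS=vC+Cv^*$. By \eqref{eq:shift} again, together with $s_0=0$ and
  $s_{k+1}+s_{k-1}=\mu s_k$,
  \begin{equation*}
    C+vCv^*=\sum_{k\ge1}(s_ks_{k+1}+s_{k-1}s_k)g_k=\mu S^2.
  \end{equation*}
  Subtracting the former identity from the latter gives the result.
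\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  Let $n\ge2$ and $\mu\in M_n$, say $\mu=2\cos\theta$ with
  $\theta=\frac mn\pi$ and $\gcd(m,n)=1$. Then $s_k=0$ precisely when $n$
  divides $k$. Thus $\ker S$ is the Hilbert sum of the $g_{in}l^2(G)$, $i\ge1$,
  and to obtain $\ker C$ we add the $g_{in-1}l^2(G)$, $i\ge1$. By
  \eqref{eq:trace},
  \begin{equation*}
    \nul(S)=\frac{W-1}{W^n-1}\qquad\text{and}\qquad\nul(C)=(1+W)\nul(S).
  \end{equation*}
  By Lemmas~\ref{nullity} and~\ref{identity},
  \begin{equation*}
    \nul(C)\le\nul\bigl(S(\mu-T)S\bigr)\le\nul(T-\mu)+2\nul(S).
  \end{equation*}
  Therefore
  \begin{equation}\label{eq:bound}
    \nul(T-\mu)\ge(W-1)\nul(S)=\frac{(W-1)^2}{W^n-1}.
  \end{equation}

  Since $T$ is self-adjoint, its eigenspaces are pairwise orthogonal. Let $V$
  be the Hilbert sum of the $\ker(T-\mu)$ with $\mu\in\bigcup_{n\ge2}M_n$.
  Expanding $1/(W^n-1)$ as $\sum_{i\ge1}W^{-in}$, and using
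  $\sum_{n\mid k,\,n\ge2}\phi(n)=k-1$, we find
  \begin{equation*}
    1\ge\dim_GV\ge\sum_{n\ge2}\phi(n)\frac{(W-1)^2}{W^n-1}
    =(W-1)^2\sum_{k\ge2}\frac{k-1}{W^k}=1.
  \end{equation*}
  So every instance of \eqref{eq:bound} is an equality, and $\dim_GV^\perp=0$.
  Hence $V=l^2(G)$, and $T$ has no other eigenvalues.
\end{proof}

\begin{remarks}
  By \eqref{eq:shift}, $T$ is block tridiagonal with respect to the $g_k$.
  Lemma~\ref{identity} is a block version of Jacobi's classical device of
  completing the square with a solution of the three-term recurrence. For a
  positive solution this is known as the ground state representation; see, for
  example, \cite{FSW}. Here the solution $\sin k\theta$ has zeros, and it is
  these that are counted. The resulting bound is a difference,
  $\sum_{i\ge1}(\tr_G(g_{in-1})-\tr_G(g_{in}))$, in the spirit of the count
  `components minus boundary vertices' for the multiplicity of an eigenvalue
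  of a tree; see Salez \cite{Salez}. We have not found this way of deriving
  Theorem~\ref{main} in the literature.

  It is pointed out in \cite{DS} that $e$ may be any nontrivial projection in
  $\NeumannN(U)$, with $W:=1/\tr_U(e)$. Our proof covers this case too. Only
  \eqref{eq:trace} needs comment, and it holds because, under the
  identification $l^2(U^k)=l^2(U)^{\otimes k}$, we have
  $g_k=e\otimes\dots\otimes e\otimes(1-e)$ and $1=1\otimes\dots\otimes1$.

  Unlike the proof in \cite{DS}, ours does not exhibit eigenvectors in
  $\complexs[G]$. These are not needed for the application to direct products
  made there. Indeed, let $G'$, $T'$, $W'$ arise from a second pair $(U',e')$.
  By Theorem~\ref{main}, $l^2(G\times G')$ is the Hilbert sum of the spaces
  $\ker(T-\mu)\otimes\ker(T'-\mu')$. On such a space, whose dimension is the
  product of those of its factors, $T-T'$ acts as $\mu-\mu'$. Hence
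  \begin{equation*}
    \dim_{G\times G'}\ker(T-T')
    =\sum_{n\ge2}\phi(n)\frac{(W-1)^2(W'-1)^2}{(W^n-1)(W'^{\,n}-1)},
  \end{equation*}
  which is the formula of \cite[Section~4]{DS}.\qed
\end{remarks}

\end{document}
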